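\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SLZ}{\operatorname{SL}_2(\mathbb{Z})}

\begin{document}

\title{The $C_2$-Algebra of the Moonshine Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu attached to every vertex operator algebra a graded Poisson algebra, the $C_2$-algebra. For the Moonshine module it has long been known to be finite-dimensional. We determine it: it vanishes above weight $4$, it has dimension $864299971$, and it is the sum of seven irreducible representations of the Monster. The proof evaluates two-point functions on the torus at a point of order two. For an arbitrary unitary, holomorphic vertex operator algebra of central charge $24$ the same method shows that, modulo the Virasoro vector, the weights $5$ and $6$ of the $C_2$-algebra are subject to a Casimir equation.
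\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In his work on modular invariance, Zhu associated two algebras with a vertex operator algebra $V$ \cite{Zhu96}. The first is an associative algebra $A(V)$ whose simple modules classify those of $V$. The second is the graded Poisson algebra
\begin{equation*}
R(V)=V/C_2(V),\qquad C_2(V)=\operatorname{span}\{a_{(-2)}b\,|\,a,b\in V\},
\end{equation*}
called the \emph{$C_2$-algebra}. Its finite-dimensionality is the standard finiteness hypothesis of the subject, and a basis of it yields a spanning set of $V$ \cite{GN03}.

Much less is known about $R(V)$ than about $A(V)$. Gaberdiel and Gannon began to compute it systematically \cite{GG09}. In many examples the two algebras have the same dimension. This was proved for the simple affine vertex operator algebras of types $A$ and $C$ at positive integral level in \cite{FFL11,FL10}. For holomorphic vertex operator algebras the situation is very different. Here $A(V)=\C$, whereas already for the lattice $E_8$ the $C_2$-algebra has dimension $4124$ \cite{GG09}.

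The most prominent holomorphic vertex operator algebra is the Moonshine module $V^\natural$ \cite{FLM88}. Its $C_2$-algebra is finite-dimensional \cite{DLM00}, and Gaberdiel and Keller found a relation in weight $6$ that accounts for the third-order modular differential equation of its character \cite{GK08}. To our knowledge, neither the dimension nor the top weight of $R(V^\natural)$ has been determined. We compute the whole algebra. Let $\chi_1,\chi_2,\chi_3,\chi_4$ be the irreducible representations of the Monster $\M$ of dimensions $1$, $196883$, $21296876$ and $842609326$.

\begin{thm*}[Main Result, Theorem~\ref{thm:main}]
The Moonshine module satisfies
\begin{equation*}
C_2(V^\natural)=L_{-1}V^\natural+\bigoplus_{n\geq5}V^\natural_n.
\end{equation*}
As a graded representation of the Monster, $R(V^\natural)$ is
\begin{equation*}
\chi_1+(\chi_1+\chi_2)q^2+\chi_3q^3+(\chi_1+\chi_2+\chi_4)q^4.
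\end{equation*}
In particular, $\dim(R(V^\natural))=864299971$.
\end{thm*}
By the uniqueness theorem of Dong, Jiang, Jing and Ren \cite{DJJR26}, this describes the $C_2$-algebra of every strongly rational, holomorphic vertex operator algebra of central charge $24$ with $V_1=\{0\}$.

Most of the proof does not involve the Monster. A primary vector orthogonal to $C_2(V)$ has no matrix elements between states of small weight. Its two-point function on the torus, evaluated at a point of order two, is therefore a modular form for $\Gamma_0(2)$ with a zero of high order at one cusp. At the other cusp the first two coefficients can be computed. Comparing the two cusps gives the following statement, in which $\omega$ is the Virasoro vector.

\begin{thm*}[Theorem~\ref{thm:casimir}]
Let $V$ be a unitary, strongly rational, holomorphic vertex operator algebra of central charge $24$ and $d=\dim(V_1)$. Then $R(V)/\omega R(V)$ vanishes above weight $6$, and the Casimir operator of $V_1$ acts on it as $d/3+4$ in weight $5$ and as $3d/8+9$ in weight $6$. Weight $5$ can occur only if $d\geq48$, and weight $6$ only if $d\geq72$.
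\end{thm*}
For $V^\natural$ it then remains to remove the multiples of $\omega$, which we do with the help of an Ising vector.

The idea of deriving identities in $V^\natural$ from the smallness of a space of modular forms goes back to the trace formulae of Matsuo \cite{Mat01} and the conformal designs of H\"ohn \cite{Hoe08}. Those arguments use one-point functions and forms of level one. The normally ordered product $\Sym^2(V^\natural_2)\to V_4^\natural$, which gives the multiplication in $R(V^\natural)$, is analysed in \cite{DJJR26}, Section~4.3.

We proceed as follows. Section~\ref{sec:c2} collects the required facts on $C_2$-algebras and describes their duals. Section~\ref{sec:two} studies the two-point functions and proves the Casimir equation. Section~\ref{sec:moon} contains the proof of the main result. In Section~\ref{sec:leech} we compare it with the Leech lattice vertex operator algebra.

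\subsubsection*{Conventions}
We work over $\C$. Vertex operators are written $Y(a,x)=\sum_{n\in\Z}a_{(n)}x^{-n-1}$, and for homogeneous $a$ we set $a_n:=a_{(n+\wt(a)-1)}$, so that $a_n$ lowers weights by $n$. Throughout, $\tau$ lies in the upper half-plane $\H$ and $q=\mathrm{e}^{2\pi\mathrm{i}\tau}$.

\section{$C_2$-Algebras}\label{sec:c2}
In this section we fix the class of vertex operator algebras under consideration and translate orthogonality to $C_2(V)$ into a property of vertex operators.

\subsection{Holomorphic Vertex Operator Algebras}
A vertex operator algebra is \emph{strongly rational} if it is rational, $C_2$-cofinite, self-contragredient and of CFT-type. It is \emph{holomorphic} if, in addition, it is its own unique irreducible module. Such a $V$ carries a unique non-degenerate, symmetric bilinear form with $(\vac,\vac)=1$ that is invariant in the sense of \cite{FHL93}:
\begin{equation}\label{eq:inv}
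(Y(a,x)b,c)=(b,Y(\mathrm{e}^{xL_1}(-x^{-2})^{L_0}a,x^{-1})c).
\end{equation}
Different weight spaces are orthogonal. If $a$ is quasi-primary, i.e.\ $L_1a=0$, then the adjoint of $a_n$ is $(-1)^{\wt(a)}a_{-n}$. For quasi-primary $a\in V_k$ and $b\in V_l$ it follows that
\begin{equation}\label{eq:twopoint}
(\vac,Y(a,x_1)Y(b,x_2)\vac)=\delta_{k,l}\,(-1)^k(a,b)\,(x_1-x_2)^{-2k}.
\end{equation}

We call $V$ \emph{unitary} if there is an antilinear automorphism $\theta$ of order two with $(a,\theta a)>0$ for all $a\neq0$ \cite{DL14}. The Moonshine module is holomorphic \cite{Don94} and unitary \cite{FLM88,DL14}. The holomorphic vertex operator algebras of central charge $24$ with $V_1\neq\{0\}$ are unitary by \cite{Lam23,CGGH23}.

\emph{For the rest of this section and in Section~\ref{sec:two}, $V$ is unitary, strongly rational and holomorphic of central charge $24$, and $d:=\dim(V_1)$.}

The vectors in $V_1$ are primary. We choose a basis $J^1,\ldots,J^d$ of $V_1$ with $(J^a,J^b)=-\delta_{a,b}$ and $\theta J^a=-J^a$. Then
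\begin{equation*}
[J^a_m,J^b_n]=(J^a_0J^b)_{m+n}+m\delta_{a,b}\delta_{m+n,0}.
\end{equation*}
We shall need the operators
\begin{equation*}
C:=\sum_{a}J^a_0J^a_0\qquad\text{and}\qquad M:=\sum_aJ^a_{-1}J^a_1.
\end{equation*}
Both are self-adjoint, and $C$ is the \emph{Casimir operator}. For $d=0$ both are zero.

\begin{prop}[\cite{DM04}]\label{prop:sugawara}
If $d>0$, then $\omega=\frac{12}{d}\sum_aJ^a_{-1}J^a$.
\end{prop}
Indeed, Dong and Mason show that either $V$ is the Leech lattice vertex operator algebra, where $d=24$, or $V_1$ is semisimple and $\omega$ is its Sugawara vector. In the second case the dual Coxeter number $h^\vee$ and the level $k$ of each simple ideal satisfy $h^\vee/k=d/24-1$, so that $k/(2(k+h^\vee))=12/d$.

\subsection{The Dual of the $C_2$-Algebra}
The space $C_2(V)$ is graded. It contains $L_{-1}V$ and all $a_{(-n)}b$ with $n\geq2$. The quotient $R=R(V)=\bigoplus_{n\geq0}R_n$ is a Poisson algebra with
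\begin{equation*}
a\cdot b=a_{(-1)}b\qquad\text{and}\qquad\{a,b\}=a_{(0)}b
\end{equation*}
(see \cite{Zhu96}, Section~4.4). We use the same letter for a vector and its class. The product has degree $0$ and the bracket has degree $-1$. Multiplication by $\omega$ is induced by $L_{-2}$, and $\{\omega,R\}=\{0\}$ because $\omega_{(0)}=L_{-1}$.

The dual of the weight-$h$ part of $R/\omega R$ is
\begin{equation*}
N_h:=V_h\cap(C_2(V)+L_{-2}V)^\bot.
\end{equation*}
Its elements are annihilated by $L_1$ and $L_2$ and hence are primary. They are also annihilated by the $J^a_k$ with $k\geq2$. The space $N_h$ is stable under the derivations $J^a_0$ and under $\theta$. Stability under $\theta$ implies that the bilinear form is non-degenerate on $N_h$.

The following observation is the starting point of our argument.
\begin{lem}\label{lem:blocks}
Let $u\in N_h$ and $i+j<h$. Then the mode $u_{j-i}\colon V_j\to V_i$ is zero.
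\end{lem}
\begin{proof}
Let $a\in V_i$ and $b\in V_j$. Skew-symmetry and \eqref{eq:inv} give
\begin{align*}
(a,Y(u,x)b)&=(\mathrm{e}^{xL_1}a,Y(b,-x)u)\\
&=(Y(\mathrm{e}^{-xL_1}(-x^{-2})^{L_0}b,-x^{-1})\mathrm{e}^{xL_1}a,u).
\end{align*}
The coefficients on the right are linear combinations of numbers $(b'_{(n)}a',u)$ with $\wt(a')\leq i$ and $\wt(b')\leq j$. Such a number vanishes unless $n=\wt(a')+\wt(b')-h-1$. In that case $n\leq-2$, so that $b'_{(n)}a'\in C_2(V)$, and it vanishes as well.
\end{proof}

\section{Two-Point Functions}\label{sec:two}
In this section we turn pairs of vectors in $N_h$ into modular forms for $\Gamma_0(2)$ and deduce the Casimir equation.

\subsection{Evaluation at a Point of Order Two}
Let $u,v\in V_h$ be primary and set $x=\mathrm{e}^{2\pi\mathrm{i}z}$. Their two-point function on the torus is
\begin{equation}\label{eq:F}
F(z,\tau):=x^h\tr_V\big(Y(u,1)Y(v,x)q^{L_0-1}\big)=\sum_{i,j\geq0}t_{ij}\,x^{j-i}q^{i-1}
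\end{equation}
with $t_{ij}:=\tr_{V_i}(u_{j-i}v_{i-j})$.

\begin{thm}[\cite{Zhu96}, Theorems 4.4.1 and 5.3.2]\label{thm:zhu}
The series \eqref{eq:F} converges absolutely for $|q|<|x|<1$. It extends to a meromorphic function on $\C\times\H$, which is periodic in $z$ with respect to $\Z+\Z\tau$ and has poles only for $z\in\Z+\Z\tau$. For $\gamma=\left(\begin{smallmatrix}*&*\\r&s\end{smallmatrix}\right)\in\SLZ$,
\begin{equation*}
F\left(\frac{z}{r\tau+s},\gamma.\tau\right)=(r\tau+s)^{2h}F(z,\tau).
\end{equation*}
\end{thm}
For a holomorphic vertex operator algebra Zhu's transformation law involves a character of $\SLZ$. Here it is trivial, since it is determined by its value on $\tau\mapsto\tau+1$ and the central charge is $24$.

For fixed $i$ the series $\sum_jt_{ij}x^{j-i}$ is the expansion in $0<|x|<1$ of a rational function $\varphi_i(x)$ without poles in $\C\setminus\{0,1\}$. By \eqref{eq:twopoint},
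\begin{equation}\label{eq:phi0}
\varphi_0(x)=(u,v)\frac{(-x)^h}{(1-x)^{2h}}\qquad\text{and}\qquad\varphi_0(-1)=4^{-h}(u,v).
\end{equation}

\begin{lem}\label{lem:f}
The function $f(\tau):=F(1/2,\tau)$ is holomorphic on $\H$ and transforms with weight $2h$ under $\Gamma_0(2)$. Its expansions at the two cusps are
\begin{equation*}
f(\tau)=\sum_{i\geq0}\varphi_i(-1)q^{i-1}\qquad\text{and}\qquad\tau^{-2h}f(-1/\tau)=\sum_{i,j\geq0}t_{ij}\,q^{(i+j-2)/2}.
\end{equation*}
\end{lem}
\begin{proof}
Theorem~\ref{thm:zhu} shows that $f$ is holomorphic and that
\begin{equation*}
f(\gamma.\tau)=(r\tau+s)^{2h}F((r\tau+s)/2,\tau).
\end{equation*}
If $r$ is even, then $s$ is odd and the last factor equals $f(\tau)$. For $(r,s)=(1,0)$ the last factor is $F(\tau/2,\tau)$. This point lies in the domain of convergence of \eqref{eq:F}, which yields the second expansion.

The point $x=-1$ is not in that domain, so the first expansion needs an argument. Consider the connected set $\Omega=\{x\,|\,1/2<|x|<2,\ x\neq1\}$. Then $F$ is a holomorphic function of $x\in\Omega$ and $0<|q|<1/2$, and its Laurent coefficients with respect to $q$ are holomorphic on $\Omega$. For $|x|<1$ the coefficient of $q^{i-1}$ is $\varphi_i(x)$ if $i\geq0$ and zero otherwise. By the identity theorem the same holds on all of $\Omega$.
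\end{proof}

\begin{prop}\label{prop:valence}
Let $u,v\in N_h$. Then:
\begin{enumerate}
\item $\varphi_0(-1)=0$ if $h\geq7$.
\item $\varphi_1(-1)=-72\,\varphi_0(-1)$ if $h=6$.
\item $\varphi_1(-1)=-32\,\varphi_0(-1)$ if $h=5$.
\end{enumerate}
\end{prop}
\begin{proof}
We measure orders at the cusp $0$ of $\Gamma_0(2)$ in the local parameter $q^{1/2}$. By Lemmata \ref{lem:blocks} and \ref{lem:f}, the order of $f$ there is at least $h-2$. The modular forms
\begin{equation*}
\Delta(\tau)=\eta(\tau)^{24}=q-24q^2+\ldots\quad\text{and}\quad\vartheta(\tau)=\frac{\eta(\tau)^{16}}{\eta(2\tau)^8}=1-16q+\ldots
\end{equation*}
for $\Gamma_0(2)$ have weights $12$ and $4$, no zeros in $\H$, and orders $2$ and $1$ at the cusp $0$. Hence
\begin{equation*}
\frac{f\Delta}{\vartheta^h}=\varphi_0(-1)+\big(\varphi_1(-1)+(16h-24)\varphi_0(-1)\big)q+\ldots
\end{equation*}
is a modular form of weight $12-2h$ for $\Gamma_0(2)$ that is holomorphic on $\H$ and at both cusps. It is zero for $h\geq7$ and constant for $h=6$. For $h=5$ it lies in the one-dimensional space spanned by $2E_2(2\tau)-E_2(\tau)=1+24q+\ldots$. Comparing coefficients gives the three assertions.
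\end{proof}

\subsection{The Casimir Equation}
We now compute $\varphi_1(-1)$, which is a trace over $V_1$. For the Moonshine module it vanishes trivially.

\begin{lem}\label{lem:phi1}
Let $u,v\in N_h$. Then $(C+2M)u=\frac{hd}{12}u$ and
\begin{equation*}
\varphi_1(-1)=4^{-h}\big((d+hd/3-8C)u,v\big).
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $d>0$. Recall that $J^a_ku=0$ for $k\geq2$. By Proposition~\ref{prop:sugawara}, the equations $L_0u=hu$ and $L_2u=0$ therefore read
\begin{equation}\label{eq:sug}
(C+2M)u=\frac{hd}{12}u\qquad\text{and}\qquad\sum_aJ^a_1J^a_1u=0,
\end{equation}
and likewise for $v$.

Let $A=Y(u,x_1)Y(v,x_2)$ and write $\langle B\rangle=(\vac,B\vac)$. Since $\langle J^a_1J^a_{-1}A\rangle=\langle A\rangle$ and $J^a_1\vac=0$,
\begin{equation}\label{eq:trace}
\tr_{V_1}(A)=\sum_a\langle J^a_1AJ^a_{-1}\rangle=d\langle A\rangle-\sum_a\langle[J^a_1,[J^a_{-1},A]]\rangle.
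\end{equation}
The commutator formula gives
\begin{align*}
[J^a_1,Y(w,x)]&=Y((xJ^a_0+J^a_1)w,x)&&\text{for }w\in V,\\
[J^a_{-1},Y(w,x)]&=Y((x^{-1}J^a_0-x^{-2}J^a_1)w,x)&&\text{for }w\in N_h.
\end{align*}
We abbreviate $g=(-1)^h(x_1-x_2)^{-2h}$, so that $\langle A\rangle=g\cdot(u,v)$, and expand the last sum in \eqref{eq:trace}.

If both commutators act on the same field, then \eqref{eq:sug} and $[J^a_0,J^a_1]=0$ show that $u$ is replaced by $Cu$, or $v$ by $Cv$. These two terms contribute $2g\cdot(Cu,v)$.

For the mixed terms note that $J^a_0u$ and $J^a_1u$ are quasi-primary of weights $h$ and $h-1$, because $L_1J^a_1u=-J^a_2u=0$. The same is true for $v$. Moreover,
\begin{equation*}
\sum_a(J^a_0u,J^a_0v)=-(Cu,v)\qquad\text{and}\qquad\sum_a(J^a_1u,J^a_1v)=-(Mu,v).
\end{equation*}
By \eqref{eq:twopoint}, the mixed terms contribute
\begin{equation*}
-\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}\Big)g\cdot(Cu,v)-\Big(\frac{1}{x_1^2}+\frac{1}{x_2^2}\Big)(x_1-x_2)^2g\cdot(Mu,v).
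\end{equation*}
Multiplying \eqref{eq:trace} by $x_2^h$ and setting $x_1=1$ and $x_2=-1$, we arrive at
\begin{equation*}
\varphi_1(-1)=4^{-h}\big((d-4C+8M)u,v\big).
\end{equation*}
Finally, we eliminate $M$ by means of \eqref{eq:sug}.
\end{proof}

\begin{thm}\label{thm:casimir}
Let $V$ be a unitary, strongly rational, holomorphic vertex operator algebra of central charge $24$ with $C_2$-algebra $R$, and let $d=\dim(V_1)$. Then:
\begin{enumerate}
\item $(R/\omega R)_h=\{0\}$ for $h\geq7$.
\item $C$ acts on $(R/\omega R)_6$ as $3d/8+9$. This space is zero if $d<72$.
\item $C$ acts on $(R/\omega R)_5$ as $d/3+4$. This space is zero if $d<48$.
\end{enumerate}
\end{thm}
\begin{proof}
As $C$ is self-adjoint, it suffices to prove the statements for the dual spaces $N_h$, on which the bilinear form is non-degenerate. For $h\geq7$ the form vanishes on $N_h$ by Proposition~\ref{prop:valence} and \eqref{eq:phi0}, so that $N_h=\{0\}$. For $h=6$ and $h=5$ we also use Lemma~\ref{lem:phi1} and obtain
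\begin{equation*}
3d-8C=-72\quad\text{on }N_6\qquad\text{and}\qquad 8d/3-8C=-32\quad\text{on }N_5.
\end{equation*}
These are the asserted eigenvalues.

Now let $u\in N_h$ be non-zero. Since $\theta J^a=-J^a$, we have
\begin{equation*}
(Mu,\theta u)=\sum_a(J^a_1u,\theta(J^a_1u))\geq0.
\end{equation*}
By Lemma~\ref{lem:phi1} the eigenvalue of $C$ is thus at most $hd/12$. This means $d\geq72$ for $h=6$ and $d\geq48$ for $h=5$.
\end{proof}

\begin{rem}
Both weights do occur. The $C_2$-algebra of $V_{E_8}$ consists of the representations of dimensions $1$, $248$ and $3875$ in weights $0$, $1$ and $2$ \cite{GG09}. In particular $\omega$ vanishes in it. The Casimir eigenvalues are $0$, $60$ and $96$. For $V_{E_8}^{\otimes3}$, where $d=744$, this gives
\begin{equation*}
96+96+60=744/3+4\qquad\text{and}\qquad 3\cdot96=3\cdot744/8+9
\end{equation*}
in weights $5$ and $6$, as the theorem demands.
\end{rem}

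\begin{rem}
The equation in weight $5$ has a Lorentzian interpretation, which we shall not use. Let $V_1$ be semisimple with Weyl vector $\rho$ and set $H=d/24-1$. We normalise the form on the weights such that $C$ has the eigenvalue $\langle\lambda,\lambda+2\rho\rangle$ at highest weight $\lambda$, and we give $(\lambda,m,n)$ the square $\langle\lambda,\lambda\rangle-2mn$. Then $\hat\rho=(\rho,H,H+1)$ is isotropic by the strange formula, and for $\alpha=(\lambda,2,2)$ the equation $C=d/3+4$ becomes $(\alpha+\hat\rho)^2=\hat\rho^2$. Up to sign conventions, $\hat\rho$ is the Weyl vector of the Borcherds-Kac-Moody algebra associated with $V$ (see \cite{Bor92,SWW26}), whose component of degree $(2,2)$ corresponds to $V_5$.
\end{rem}

\section{The Moonshine Module}\label{sec:moon}
In this section $V=V^\natural$ and $R=R(V^\natural)$. Since $V_1=\{0\}$, Theorem~\ref{thm:casimir} states that
\begin{equation}\label{eq:omega}
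R_n=\omega R_{n-2}\qquad\text{for all }n\geq5.
\end{equation}
We first describe the weights up to $4$ and then show that $\omega R_3$ and $\omega R_4$ vanish.

\subsection{Small Weights}
Let $P_n$ be the space of primary vectors of weight $n$. As a module for the Virasoro algebra and the Monster,
\begin{equation}\label{eq:vir}
V\cong L(24,0)\oplus\bigoplus_{n\geq2}M(24,n)\otimes P_n,
\end{equation}
where $L(24,0)$ is the vacuum module and $M(c,h)$ denotes a Verma module. Recall that $M(c,h)$ is irreducible for $c>1$ and $h>0$. The character theory of $V$ \cite{CN79,Bor92} yields:

\begin{prop}[see \cite{MS90,HL98}]\label{prop:prim}
As representations of $\M$, $P_2\cong\chi_2$, $P_3\cong\chi_3$ and $P_4\cong\chi_4$. The space $P_5$ is irreducible of dimension $19360062527$, and $P_6$ is the sum of two irreducible representations of dimensions $18538750076$ and $293553734298$.
\end{prop}

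\begin{lem}\label{lem:small}
$R_n=V_n/L_{-1}V_{n-1}$ for $n\leq4$. Hence $R_0\cong\chi_1$, $R_1=\{0\}$, $R_2\cong\chi_1+\chi_2$, $R_3\cong\chi_3$ and $R_4\cong\chi_1+\chi_2+\chi_4$. The invariant line in $R_4$ is spanned by $\omega^2$.
\end{lem}
\begin{proof}
If $a_{(-2)}b$ has weight at most $4$, then $\wt(a)+\wt(b)\leq3$, so that $a$ or $b$ is a multiple of $\vac$. Now $\vac_{(-2)}b=0$ and $a_{(-2)}\vac=L_{-1}a$. The remaining assertions follow from \eqref{eq:vir} and Proposition~\ref{prop:prim}.
\end{proof}

\subsection{An Ising Vector}
By \cite{DMZ94} there is an $e\in V_2$ that generates a copy of the simple Virasoro vertex operator algebra $L(1/2,0)$. We write $L^e_n=e_n$ and $L^f_n=L_n-L^e_n$. These operators form commuting Virasoro algebras of central charges $1/2$ and $47/2$, and their adjoints are $L^e_{-n}$ and $L^f_{-n}$.

The operator $L^e_0$ is diagonalisable on $V_2$, and $1/2$ is one of its eigenvalues \cite{DMZ94,Miy96}. The eigenspaces are mutually orthogonal, so we can fix $y\in V_2$ with
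\begin{equation*}
L^e_0y=\tfrac12y\qquad\text{and}\qquad(y,y)=1.
\end{equation*}
Then $y$ is orthogonal to $e$ and $\omega-e$, which have the eigenvalues $2$ and $0$. Together with $V_1=\{0\}$ this shows that $y$ is a highest-weight vector for both Virasoro algebras. In particular, $y\in P_2$. It generates an irreducible module
\begin{equation*}
X\cong L(1/2,1/2)\otimes M(47/2,3/2),
\end{equation*}
in which the singular vector of level two gives the relation
\begin{equation}\label{eq:null}
L^e_{-2}y=\tfrac34(L^e_{-1})^2y.
\end{equation}
The bilinear form is non-zero, and hence non-degenerate, on $X$. Therefore there is an orthogonal projection $V\to X$, and it commutes with both Virasoro algebras.

\begin{prop}\label{prop:five}
$R_5=\{0\}$ and $\{R_2,R_2\}=R_3$.
\end{prop}
\begin{proof}
Consider $w:=L^e_{-1}y-\frac14L_{-1}y\in V_3$. We have $L_1w=y-y=0$ and $L_2w\in V_1=\{0\}$, so that $w\in P_3$. Moreover,
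\begin{equation*}
L^e_1w=\tfrac34y,\qquad L^e_2w=0,\qquad L^e_3w=(L_{-1}e,w)\vac=0.
\end{equation*}
In particular $w\neq0$. Its class in $R_3$ is $\{e,y\}$, and the irreducibility of $R_3$ proves the second assertion.

Suppose that $R_5\neq\{0\}$. By \eqref{eq:omega} it is then isomorphic to $\chi_3$, and so is its dual $Z=V_5\cap C_2(V)^\bot$. By \eqref{eq:vir} and Proposition~\ref{prop:prim}, the $\chi_3$-isotypic component of $V_5$ is $L_{-2}P_3\oplus L_{-1}^2P_3$. The kernel of $L_1$ on this component is the single copy $(L_{-2}-\frac{3}{14}L_{-1}^2)P_3$. Since $L_1Z=\{0\}$, this copy equals $Z$, and
\begin{equation*}
u:=L_{-2}w-\tfrac{3}{14}L_{-1}^2w\in Z.
\end{equation*}
The Virasoro relations give $L^e_3L_{-2}w=5L^e_1w$ and $L^e_3L_{-1}^2w=12L^e_1w$. Hence
\begin{equation*}
(u,e_{(-2)}y)=(L^e_3u,y)=\Big(5-\frac{36}{14}\Big)\frac34\neq0.
\end{equation*}
This is impossible because $e_{(-2)}y\in C_2(V)$.
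\end{proof}

\begin{prop}\label{prop:four}
$R_4=R_2\cdot R_2=\C\omega^2\oplus\{R_2,R_3\}$.
\end{prop}
\begin{proof}
The product $e\cdot y\in R_4$ is the class of $L^e_{-2}y$. We claim that its components in $\chi_2$ and $\chi_4$ are non-zero.

The vector $u=L_{-2}y-\frac{3}{10}L_{-1}^2y$ lies in the $\chi_2$-isotypic component of $V_4$. It satisfies $L_1u=0$ and is therefore orthogonal to $L_{-1}V_3$. We compute
\begin{equation*}
(u,L^e_{-2}y)=(L^e_2u,y)=\frac94-\frac{9}{10}\neq0,
\end{equation*}
which proves the claim for $\chi_2$.

If the component in $\chi_4$ were zero, then $L^e_{-2}y$ would lie in $L_{-2}V_2+L_{-1}V_3$. Projecting to $X$ we would obtain
\begin{equation*}
L^e_{-2}y=\alpha(L^e_{-2}+L^f_{-2})y+(L^e_{-1}+L^f_{-1})(\beta L^e_{-1}+\gamma L^f_{-1})y
\end{equation*}
for some $\alpha,\beta,\gamma\in\C$. The vectors $L^f_{-2}y$, $(L^f_{-1})^2y$, $L^e_{-1}L^f_{-1}y$ and $L^e_{-2}y$ form a basis of $X\cap V_4$. The coefficients of the first three force $\alpha=\gamma=\beta=0$, a contradiction. This proves the claim.

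By Lemma~\ref{lem:small}, the $\M$-submodule generated by $e\cdot y$ thus contains $\chi_2+\chi_4$, and together with $\omega^2$ it spans $R_4$. Hence $R_4=R_2\cdot R_2$. On the other hand, \eqref{eq:null} says that
\begin{equation*}
e\cdot y=\tfrac34\{e,\{e,y\}\}\in\{R_2,R_3\}.
\end{equation*}
As $R_2\otimes R_3$ has no non-zero invariants, $\{R_2,R_3\}$ is exactly $\chi_2+\chi_4$.
\end{proof}

\subsection{Weight Six}
The next lemma recovers the relation of Gaberdiel and Keller mentioned in the introduction. We give a direct proof.

\begin{lem}[cf.\ \cite{GK08}]\label{lem:cube}
$R_6$ contains no non-zero $\M$-invariant vector. In particular, $\omega^3=0$.
\end{lem}
\begin{proof}
Let $u\in V_6\cap C_2(V)^\bot$ be invariant. By \eqref{eq:vir} and Proposition~\ref{prop:prim},
\begin{equation*}
u=(a_1L_{-2}^3+a_2L_{-3}^2+a_3L_{-4}L_{-2}+a_4L_{-6})\vac
\end{equation*}
with $a_1,\ldots,a_4\in\C$. Since $L_{-1}V$ and $L_{-3}V$ lie in $C_2(V)$, the vectors
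\begin{align*}
L_1u&=(9a_1+8a_2+5a_3)L_{-3}L_{-2}\vac+(6a_1+4a_2+7a_4)L_{-5}\vac,\\
L_3u&=(15a_1+114a_2+7a_3+9a_4)L_{-3}\vac
\end{align*}
vanish. This gives three linear equations.

For a fourth, set $v_n:=y_{(3-n)}y\in V_n$. As $y$ is primary of weight $2$, we have $v_0=\vac$ and $L_kv_n=(n+k-2)v_{n-k}$ for $k\geq1$. Since $v_6\in C_2(V)$,
\begin{equation*}
0=(u,v_6)=48a_1+28a_2+16a_3+10a_4.
\end{equation*}
After eliminating $a_3$ and $a_4$ with the first two equations, the last two become
\begin{equation*}
-186a_1+3418a_2=0\qquad\text{and}\qquad372a_1-116a_2=0.
\end{equation*}
Hence $a_1=a_2=0$, and therefore $u=0$.
\end{proof}

We can now assemble the pieces.
\begin{thm}[Main Result]\label{thm:main}
$C_2(V^\natural)=L_{-1}V^\natural+\bigoplus_{n\geq5}V^\natural_n$. As a graded representation of the Monster, $R(V^\natural)$ is
\begin{equation*}
\chi_1+(\chi_1+\chi_2)q^2+\chi_3q^3+(\chi_1+\chi_2+\chi_4)q^4.
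\end{equation*}
Its Hilbert series is $1+196884q^2+21296876q^3+842806210q^4$, and its dimension is $864299971$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:five}, $R_5=\{0\}$. Since $\omega$ is central for the bracket,
\begin{equation*}
\omega\{R_2,R_3\}=\{R_2,\omega R_3\}=\{0\}.
\end{equation*}
Equation \eqref{eq:omega} and Proposition~\ref{prop:four} now give $R_6=\omega R_4=\C\omega^3$, which is zero by Lemma~\ref{lem:cube}. By \eqref{eq:omega} and induction, $R_n=\{0\}$ for all $n\geq5$. The remaining weights are described in Lemma~\ref{lem:small}.
\end{proof}

The proof also determines the product and the bracket.
\begin{cor}
Let $K$ be the kernel of the surjection $\Sym^2(V^\natural_2)\to V^\natural_4/L_{-1}V^\natural_3$, $ab\mapsto a_{(-1)}b$. Then, as a commutative algebra,
\begin{equation*}
R(V^\natural)\cong\Sym(V^\natural_2\oplus P_3)\big/\big(K,\ V^\natural_2\otimes P_3,\ \Sym^2(P_3),\ \Sym^3(V^\natural_2)\big).
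\end{equation*}
The only non-zero brackets are $\{R_2,R_2\}=R_3$ and $\{R_2,R_3\}\cong\chi_2+\chi_4$. In particular, $R/\{R,R\}$ has dimension $196886$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:four} and Theorem~\ref{thm:main}, $R$ is generated by $R_2\cong V_2^\natural$ and $R_3\cong P_3$, and the listed relations hold. The quotient they define has the same graded dimension as $R$. The brackets were computed in Propositions \ref{prop:five} and \ref{prop:four}, and all other brackets of elements of positive weight have weight at least $5$.
\end{proof}

\section{The Leech Lattice Vertex Operator Algebra}\label{sec:leech}
For comparison we treat the vertex operator algebra $V_\Lambda$ of the Leech lattice $\Lambda$, from which $V^\natural$ is obtained as an orbifold. The $C_2$-algebras of lattice vertex operator algebras were described in \cite{GG09}. We recall this description and evaluate it. Let $\h=\Lambda\otimes_\Z\C$ and write $\lambda^2=\langle\lambda,\lambda\rangle$.

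\begin{lem}[cf.\ \cite{GG09}]\label{lem:lattice}
$R(V_\Lambda)=\bigoplus_{\lambda\in\Lambda}(\Sym(\h)/I_\lambda)\,\mathfrak{e}_\lambda$. Here the ideal $I_\lambda$ is generated by the $k(\alpha)$-th powers of the non-zero $\alpha\in\Lambda$, where $k(\alpha):=\max(0,1-\langle\alpha,\lambda-\alpha\rangle)$.
\end{lem}
\begin{proof}
Let $I=\sum_{n\geq2}\h_{-n}V_\Lambda\subseteq C_2(V_\Lambda)$, so that $V_\Lambda/I=\bigoplus_\lambda\Sym(\h)\mathfrak{e}_\lambda$. By the iterate formula and induction on the number of oscillators, $C_2(V_\Lambda)/I$ is generated as a $\Sym(\h)$-module by the vectors $(\mathfrak{e}_\alpha)_{(-n)}b$ with $\alpha\neq0$ and $n\geq2$.

If $b$ has charge $\lambda-\alpha$, then modulo $I$ the series $Y(\mathfrak{e}_\alpha,x)b$ equals $x^{\langle\alpha,\lambda-\alpha\rangle}\exp(x\alpha)\mathfrak{e}_\lambda$ times a polynomial in $x^{-1}$ with coefficients in $\Sym(\h)$. Hence the coefficients of the positive powers of $x$ lie in $I_\lambda\mathfrak{e}_\lambda$. For $b=\mathfrak{e}_{\lambda-\alpha}$ the polynomial is $\pm1$, and we obtain the stated generators.
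\end{proof}

\begin{prop}
$R(V_\Lambda)$ has the Hilbert series
\begin{equation*}
1+24q+196860q^2+21296600q^3+838083870q^4
\end{equation*}
and dimension $859577355$.
\end{prop}
\begin{proof}
We use standard properties of $\Lambda$ \cite{CS99}. Every class in $\Lambda/2\Lambda$ contains a vector $\mu$ with $\mu^2\leq8$. If $\lambda^2>8$ and $\mu\in\lambda+2\Lambda$ is such a vector, then $\alpha=(\lambda+\mu)/2$ satisfies $\langle\alpha,\lambda-\alpha\rangle>0$. Hence $I_\lambda=\Sym(\h)$.

Let $\lambda^2\in\{0,4,6,8\}$ and $k=5-\lambda^2/2$. The ideal $I_\lambda$ contains $\lambda$, so we can work in $\Sym(\lambda^\bot)$. For $\alpha\neq0,\lambda$,
\begin{equation*}
k(\alpha)=1+\big(\alpha^2+(\lambda-\alpha)^2-\lambda^2\big)/2\geq k,
\end{equation*}
with equality exactly if $\alpha$ and $\lambda-\alpha$ are minimal vectors. In the four cases there are $196560$, $4600$, $552$ and $46$ such $\alpha$. Their projections to $\lambda^\bot$ are spherical designs of strength $2k+1=11,7,5,3$ \cite{DGS77,CS99}. A real form of degree $k$ that vanishes on such a design is zero, since its square has mean zero on the sphere. Dually, the $k$-th powers of the points of the design span $\Sym^k(\lambda^\bot)$. Therefore
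\begin{equation*}
\Sym(\h)/I_\lambda\cong\bigoplus_{j<k}\Sym^j(\lambda^\bot),
\end{equation*}
where the $j$-th summand has weight $j+\lambda^2/2$. Summing over the $1$, $196560$, $16773120$ and $398034000$ vectors $\lambda$ with $\lambda^2=0,4,6,8$ gives the result.
\end{proof}

Thus both holomorphic vertex operator algebras of central charge $24$ with abelian weight-one Lie algebra have $C_2$-algebras of top weight $4$. For the $69$ cases in which $V_1$ is non-zero and semisimple, Theorem~\ref{thm:casimir} restricts the $V_1$-modules that can occur in $R/\omega R$ beyond weight $4$. We have not determined these $C_2$-algebras.

\end{document}
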